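# Sharp Liouville theorems of Yau and Karp type for Dirichlet forms with arbitrary jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua, Keller, Lenz and Schmidt proved the $L^p$ Liouville theorems of Yau and Karp for regular Dirichlet forms. They assumed extra integrability for $p>2$ and, in Karp's theorem, finite jump size. We remove the extra integrability and prove a Karp theorem with no restriction on the jumps. It contains a tail weight, and we show that this weight is optimal. Karp's original criterion remains valid when the jump size grows at most linearly, and it can fail under any faster growth. We also determine all continuous monotone integrands $F$ for which $\int F(\rho(o,x),f(x))\,dm<\infty$ implies the Liouville property for every such form. This gives sharp theorems at the endpoint $p=1$.

## 1. Introduction

### 1.1 Setting

We work in the setting of [HKLS]. Let $X$ be a locally compact separable metric space with a Radon measure $m$ of full support. Let $\mathcal E$ be an irreducible regular Dirichlet form on $L^2(m)$ without killing:
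$$\mathcal E(f)=\Gamma^c(f)(X)+\int (f(x)-f(y))^2\,dJ(x,y).$$
Here $\Gamma^c$ is the strongly local energy measure and $J$ is the symmetric jump measure. For $f$ locally in $D(\mathcal E)$ we always use a finite, Borel, quasi-continuous version, and we put
$$\Gamma(f)(A)=\Gamma^c(f)(A)+\int_{A\times X}(f(x)-f(y))^2\,dJ.$$
Let $\mathcal D^*$ be the space of those $f$ for which $\Gamma(f)$ is finite on compact sets. It is denoted $D(\mathcal E)^*_{\rm loc}$ in [FLW, HKLS].

A function $f\in\mathcal D^*$ is *subharmonic* if
$$\mathcal E(f,\varphi):=\Gamma^c(f,\varphi)(X)+\int (f(x)-f(y))(\varphi(x)-\varphi(y))\,dJ\le 0$$
for all compactly supported $0\le\varphi\in D(\mathcal E)$. It is *harmonic* if $f$ and $-f$ are subharmonic.

Let $\rho$ be an intrinsic metric in the sense of [HKLS, Definition 3.1] with precompact balls. Fix $o\in X$, and write $|x|=\rho_o(x)=\rho(o,x)$, $B_r=\{|x|\le r\}$ and $B_\infty=X$. We call these data an *admissible space*. The only properties of $\rho$ used in our Liouville theorems are that $\rho_o$ is continuous, each $B_r$ with $r<\infty$ is compact, $\rho_o\in\mathcal D^*$, and $\Gamma(\rho_o)\le m$.

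A nondecreasing function $N:(0,\infty)\to[0,\infty]$ satisfies *Karp's condition* if
$$\int_{r_0}^\infty \frac{r\,dr}{N(r)}=\infty\qquad\text{for all } r_0>0, \tag{K}$$
where $1/0=\infty$ and $1/\infty=0$. This holds if $\liminf_{r\to\infty}N(r)/r^2<\infty$, because $\int_{R/2}^R r\,dr/N(r)\ge 3R^2/(8N(R))$.

### 1.2 Previous results

Let $1<p<\infty$ and let $f\ge0$ be subharmonic. On a complete manifold, $f$ is constant if $f\in L^p$ (Yau [Y]), and more generally if $r\mapsto\int_{B_r}f^p\,dm$ satisfies (K) (Karp [K], Sturm [S]). Sturm treated all strongly local forms. Graphs were treated by Hua and Jost [HJ] and by Hua and Keller [HK], and certain non-local operators by Masamune and Uemura [MU].

For general admissible spaces, the best results I know are Theorems 1.2 and 1.3 of [HKLS].

* **Yau's theorem** holds for $p\le2$. For $p>2$ it holds under any one of three extra hypotheses: $m(X)<\infty$; $f\in L^q$ for some $q\ge 2p-2$; finite jump size together with $f\in L^{2p-2}_{\rm loc}$.
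* **Karp's theorem** holds if the jump size is finite and $f\in L_{\rm loc}^{\max\{p,2p-2\}}$.

Finite jump size means that $\rho$ is $J$-essentially bounded. The 2026 survey [KLS] still assumes it in Karp's theorem, even for graphs. It fails for every admissible $\rho$ when $X$ is noncompact and $J$ has full support, as for the fractional Laplacian.

On manifolds more is known near $p=1$. Nadirashvili [N] proved the Liouville property when $\int\Psi(f)(1+|x|^2)^{-1}dm<\infty$ and $\int^\infty dt/\Psi(t)<\infty$, and Chen [C, Theorem 1.7] generalized this. For $L^1$ theorems on manifolds under pointwise growth bounds, see [N, RS].

### 1.3 New results

Our theorems allow $f$ to change sign and conclude that $f_+=\max\{f,0\}$ is constant. Applying them to $\pm f$ shows that a harmonic $f$ is constant whenever $|f|$ satisfies the growth hypothesis.

Define the *reach* of the jumps by
$$\sigma(r)=\inf\{R\ge r:\ J(B_r\times(X\setminus B_R))=0\}\in[r,\infty].$$
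It is nondecreasing. Finite jump size implies $\sigma(r)\le r+\text{const}$. We allow $\sigma\equiv\infty$.

**Theorem 1 (Karp's theorem for arbitrary jumps).** *Let $1<p<\infty$ and let $f$ be subharmonic on an admissible space. If*
$$N_p(r)=\int_{B_{\sigma(r)}} f_+(x)^p\,\min\Big\{1,\frac r{|x|}\Big\}^{2p}\,dm(x)$$
*satisfies* (K), *then $f_+$ is constant.*

**Corollary 2.** *Let $1<p<\infty$, let $f\ge0$ be subharmonic, and put $v(r)=\int_{B_r}f^p\,dm$. Then $f$ is constant in each of the following cases.*

1. *$f\in L^p(m)$.*
2. *$v$ satisfies* (K) *and $\sigma(r)=O(r)$ as $r\to\infty$.*
3. *For large $r$ we have $v\le V$, where $0<V<\infty$, $\int^\infty r\,dr/V(r)=\infty$, and $V(r)/r^{\alpha}$ is nonincreasing for some $\alpha<2p$. In particular, $v(r)=O(r^2\log r)$ suffices, whatever the jumps.*

Parts 1 and 2 contain Theorems 1.2 and 1.3 of [HKLS]. The next result shows that neither the weight in Theorem 1 nor the bound on $\sigma$ in part 2 can be improved.

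**Theorem 3 (Optimality).** *Let $1<p<\infty$.*

1. *Let $\psi:[0,\infty)\to[0,1]$ be nonincreasing with $\liminf_{\lambda\to\infty}\lambda^{2p}\psi(\lambda)=0$. Then some admissible space carries a nonconstant harmonic $f$ with*
$$\liminf_{r\to\infty}\ r^{-2}\int_X|f|^p\,\psi(|x|/r)\,dm=0.$$
2. *Let $\sigma_0(r)/r\to\infty$. Then some admissible space with $\sigma(r)\le\sigma_0(r)$ for large $r$ carries a nonconstant harmonic $f$ with*
$$\liminf_{r\to\infty}\ r^{-2}\int_{B_r}|f|^p\,dm=0.$$

For conditions of Yau's type we obtain a complete characterization. Put $H=[0,\infty)\times(0,\infty)$.

**Theorem 4.** *Let $F:H\to(0,\infty)$ be continuous, nonincreasing in its first variable and nondecreasing in its second. The following are equivalent.*

**(a)** *On every admissible space, every subharmonic $f$ with $\int_{\{f>0\}}F(|x|,f(x))\,dm<\infty$ has constant positive part.*

**(b)** *On every admissible space, every harmonic $f$ with $\int_{\{f\ne0\}}F(|x|,|f(x)|)\,dm<\infty$ is constant.*

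**(c)** *For all strictly increasing positive sequences $(r_i)_{i\ge1}$, $(t_i)_{i\ge1}$ with $r_i\to\infty$,*
$$\sum_{i\ge1}\frac{(r_{i+1}-r_i)^2}{t_{i+1}-t_i}\,\big(F(r_i,t_i)+F(r_{i+1},t_{i+1})\big)=\infty. \tag{1}$$

**Corollary 5 (The endpoint $p=1$).** *Let $\Psi:(0,\infty)\to(0,\infty)$ and $q:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing.*

1. *If $\int_1^\infty dt/\Psi(t)<\infty$, then every subharmonic $f$ with $\int_{\{f>0\}}\Psi(f)(1+|x|)^{-2}dm<\infty$ has constant positive part. Otherwise, some admissible space carries a nonconstant harmonic $f$ with $\int_{\{f\neq0\}}\Psi(|f|)\,dm<\infty$.*
2. *If $\int_1^\infty r\,dr/q(r)=\infty$, then every subharmonic $f$ with $f_+\in L^1(m)$ and $f(x)\le e^{q(|x|)}$ has constant positive part. Otherwise, some admissible space carries a nonconstant harmonic $f\in L^1(m)$ with $|f(x)|\le e^{q(|x|)}$.*

Part 1 extends Nadirashvili's theorem to all admissible spaces. Throughout, optimality refers to the class of all admissible spaces; a particular space may of course satisfy more.

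**Method.** The usual test function is $\eta^2f^{p-1}$ with a cutoff $\eta$. Its unboundedness causes the extra integrability assumptions in [HKLS]. We instead test with a bounded function $\phi(|x|,f(x))$, obtained from a shortest-path problem in the plane. This is in the spirit of the classical length–area method. It is dual to decomposing a current into paths, a technique used on graphs for other problems in [GHHS].

## 2. Preliminaries

We use three known facts.

* **(F1)** A compactly supported function in $\mathcal D^*$ belongs to $D(\mathcal E)$ [FLW, Theorem 3.5].
* **(F2)** Let $g_1,g_2,g\in\mathcal D^*$ and let $\phi\in C^1(\mathbb R^2)$ have bounded gradient. Then $\phi(g_1,g_2)\in\mathcal D^*$ and
$$d\Gamma^c(\phi(g_1,g_2),g)=\sum_{i=1}^2\partial_i\phi(g_1,g_2)\,d\Gamma^c(g_i,g).$$
This is the chain rule [FOT, Theorem 3.2.2]. The jump condition in the definition of $\mathcal D^*$ holds because $\phi$ is Lipschitz.
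* **(F3)** If $0\le g\in\mathcal D^*$ and $\Gamma(g)=0$, then $g$ is constant [HKLS, Lemma 3.5]. This uses irreducibility.

Define a symmetric measure $\mu$ on $X\times X$ by
$$\int W\,d\mu=\int W(x,x)\,d\Gamma^c(\rho_o)+\int W(x,y)\,(|x|-|y|)^2\,dJ .$$
Both marginals of $\mu$ equal $\Gamma(\rho_o)$. Hence
$$\text{both marginals of $\mu$ are at most $m$,}\qquad \mu\big(B_r\times(X\setminus B_{\sigma(r)})\big)=0. \tag{2}$$

We also use the Abel–Dini theorem: if $d_i>0$ and $D_i=d_1+\dots+d_i\to\infty$, then $\sum d_i/D_i=\infty$ and $\sum d_i/D_i^2<\infty$.

## 3. Chains and test functions

Call the two coordinates of a point of $H$ its *radius* and its *height*. For $z=(a,s)$ and $z'=(b,t)$, write $z\prec z'$ if $a<b$ and $s<t$. A *chain* is a finite or infinite sequence $z_0\prec z_1\prec\cdots$. A finite chain *reaches $R$* if its last point has radius at least $R$.

A *kernel* is a continuous function $G:H\times H\to(0,\infty)$ that is nonincreasing in both radii and nondecreasing in both heights. The *cost* of a step $z\prec z'$ is
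$$c(z,z')=\frac{(b-a)^2}{t-s}\,G(z,z').$$
The cost of a chain is the sum of the costs of its steps, so a one-point chain costs $0$. Let $u_R(z)$ be the infimum of the costs of finite chains that start at $z$ and reach $R$. It is nondecreasing in $R$. Put
$$U(z)=\lim_{R\to\infty}u_R(z)\in[0,\infty].$$

**Lemma 6.**

1. *$u_R$ is nonincreasing in the radius and nondecreasing in the height. It vanishes at radii $\ge R$.*
2. *If $z\prec z'$, then $u_R(z)\le c(z,z')+u_R(z')$.*
3. *$u_R$ is Borel.*

*Proof.* (1) The vanishing is clear. Let $z=(a,s)$ and $\hat z=(\hat a,\hat s)$ with $a\le\hat a<R$ and $\hat s\le s$. Take a chain from $z$ reaching $R$, and let $z_j$ be its first point of radius greater than $\hat a$. Then $j\geq1$, and $z_{j-1}$ has radius at most $\hat a$ and height at least $\hat s$. So $\hat z\prec z_j$ and $c(\hat z,z_j)\le c(z_{j-1},z_j)$. The chain $\hat z,z_j,z_{j+1},\dots$ therefore costs no more than the given one.

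(2) Prepend $z$ to a chain from $z'$.

(3) The first point of a chain with at least one step can be moved slightly, and the cost varies continuously. So $u_R$ is upper semicontinuous on the set of points of radius less than $R$. It is zero elsewhere. ∎

For $f\in\mathcal D^*$ put $Z(x)=(|x|,f(x))$ and
$$I_G(f)=\int_{\{|x|\le|y|,\ 0<f(x)\le f(y)\}}G(Z(x),Z(y))\,d\mu(x,y).$$

**Proposition 7.** *Let $G$ be a kernel with $U\equiv\infty$. If $f$ is subharmonic and $I_G(f)<\infty$, then $f_+$ is constant.*

*Proof.* **Step 1: a two-point inequality.** Let $h(s)=s_+^2/(1+s_+^2)$. This function is $C^1$, Lipschitz and bounded by $1$, and $h'>0$ on $(0,\infty)$. Define
$$w_n(a,s)=\min\{h(s),u_n(a,s)\}\ \text{ on } H,\qquad w_n=0\ \text{ on }\mathbb R^2\setminus H .$$
For $a,b\ge0$ and $s<t$, put
$$K(a,s;b,t)=\begin{cases}(b-a)_+^2\,G((a,s),(b,t)),& s>0,\\ 0,& s\le0.\end{cases}$$
Then
$$(t-s)\big(w_n(b,t)-w_n(a,s)\big)\ge-K(a,s;b,t). \tag{3}$$
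For $s\le0$ this holds because $w_n(a,s)=0\le w_n(b,t)$. For $s>0$ it follows from $h(s)\le h(t)$, together with Lemma 6(1) if $b\le a$ and Lemma 6(2) if $b>a$.

**Step 2: one-sided smoothing.** Fix $0\le\chi\in C_c^\infty((1,2))$ with integral $1$, and set
$$\phi_n(a,s)=\iint w_n\Big(a+\frac\alpha n,\ s-\frac\tau n\Big)\chi(\alpha)\chi(\tau)\,d\alpha\,d\tau .$$
Each $\phi_n$ is smooth, takes values in $[0,1]$, and has bounded gradient. It vanishes if $a\ge n$ or $s\le1/n$.

The function $K$ does not increase when both radii are raised by the same amount and both heights are lowered by the same amount. Hence (3) also holds for $\phi_n$.

Let $z=(a,s)$ with $a,s>0$, and let $\alpha\in\mathbb R$ and $\tau>0$. Apply (3) for $\phi_n$ with $(b,t)=(a+\varepsilon\alpha,s+\varepsilon\tau)$, divide by $\varepsilon^2$, and let $\varepsilon\downarrow0$. This gives
$$G(z,z)\,\alpha^2+\partial_1\phi_n(z)\,\alpha\tau+\partial_2\phi_n(z)\,\tau^2\ge0. \tag{4}$$
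The left side is even in $(\alpha,\tau)$ and continuous in all variables. So (4) holds for all $(\alpha,\tau)\in\mathbb R^2$ and all $z\in H$.

Next we claim that, at every $(a,s)\in[0,\infty)\times\mathbb R$,
$$\phi_n(a,s)\to h(s),\qquad \partial_1\phi_n(a,s)\to0,\qquad\partial_2\phi_n(a,s)\to h'(s). \tag{5}$$
For $s\le0$ all these quantities vanish. For $s>0$ we have $u_n(a+1,s/2)\ge1$ for large $n$, because $U\equiv\infty$. By Lemma 6(1), $w_n(a',s')=h(s')$ on $[0,a+1]\times[s/2,\infty)$. So for large $n$,
$$\phi_n(a',s')=\int h(s'-\tau/n)\chi(\tau)\,d\tau$$
for all $(a',s')$ near $(a,s)$. This proves (5).

**Step 3: testing.** Let $\varphi_n=\phi_n\circ Z$. It is nonnegative and supported in $B_n$. By (F2) and (F1) it belongs to $D(\mathcal E)$.

Put $\nu=\Gamma^c(\rho_o)+\Gamma^c(f)$. Let $g_{11},g_{12},g_{22}$ be the $\nu$-densities of $\Gamma^c(\rho_o)$, $\Gamma^c(\rho_o,f)$ and $\Gamma^c(f)$. Since $\Gamma^c(\alpha\rho_o+\tau f)\ge0$ for all rational $\alpha,\tau$, the symmetric matrix $(g_{ij})$ is positive semidefinite $\nu$-a.e. Subharmonicity, (F2) and the symmetry of $J$ give
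$$0\ge\mathcal E(f,\varphi_n)=\int P_n\,d\nu+2\int_{\{f(x)<f(y)\}}Q_n\,dJ,$$
where
$$P_n=\partial_1\phi_n(Z)\,g_{12}+\partial_2\phi_n(Z)\,g_{22},\qquad Q_n=(f(y)-f(x))(\varphi_n(y)-\varphi_n(x)).$$

The trace of a product of two positive semidefinite matrices is nonnegative. So (4) gives $P_n\ge-G(Z,Z)g_{11}$ on $\{f>0\}$, while $P_n=0$ on $\{f\le0\}$. By (3) for $\phi_n$, we have $Q_n\ge-K(Z(x);Z(y))$. These lower bounds do not depend on $n$, and they are integrable because $I_G(f)<\infty$.

Fatou's lemma and (5) now give
$$\int h'(f)\,d\Gamma^c(f)+2\int_{\{f(x)<f(y)\}}(f(y)-f(x))\big(h(f(y))-h(f(x))\big)\,dJ\le0 .$$
Both integrands are nonnegative, so both vanish almost everywhere. Thus $\Gamma^c(h(f))=h'(f)^2\,\Gamma^c(f)=0$, and $h(f(x))=h(f(y))$ for $J$-a.e. $(x,y)$. By (F3), $h(f)$ is constant. Hence so is $f_+$. ∎

## 4. Proof of Theorem 1 and Corollary 2

**Lemma 8.** *Let $N$ be nondecreasing and satisfy* (K). *There are $A>0$, radii $0<R_1\le R_2\le\cdots\to\infty$ and numbers $\beta_k>0$ such that*
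$$N(R_k)\le A4^k,\qquad\sum_k\beta_k^2<\infty,\qquad\sum_k2^{-k}\beta_kR_k=\infty .$$

*Proof.* By (K), $N$ is finite everywhere. Put $A=1+N(2)$ and, for $k\ge1$,
$$S_k=\sup\{r\in(0,2^k]:N(r)\le A4^k\},\qquad R_k=S_k/2.$$
Then $2\le S_k\uparrow\infty$ and $N(R_k)\le A4^k$.

We claim that $\sum4^{-k}S_k^2=\infty$. This is clear if $S_k=2^k$ infinitely often. Otherwise there is $k_0$ such that $N(r)>A4^k$ whenever $k\ge k_0$ and $r>S_k$. Then
$$\infty=\sum_{k\ge k_0}\int_{S_k}^{S_{k+1}}\frac{r\,dr}{N(r)}\le\sum_{k\ge k_0}\frac{S_{k+1}^2}{2A4^k},$$
which proves the claim. Now put $x_k=2^{-k}R_k$ and $\beta_k=x_k/(x_1^2+\dots+x_k^2)$, and apply the Abel–Dini theorem. ∎

Given these sequences, define for $r,a,b\ge0$
$$g(r)=\sum_k2^{-k}\beta_k\Big(1-\frac r{R_k}\Big)_+,\qquad\theta(r)=\int_0^rg,\qquad\kappa(a,b)=\int_0^1g\big((1-\tau)a+\tau b\big)\,d\tau .$$
The function $g$ is continuous, positive and nonincreasing, and $\theta(r)\to\infty$ as $r\to\infty$. So $\kappa$ is continuous, positive, symmetric, and nonincreasing in each variable. Also
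$$(b-a)\,\kappa(a,b)=\theta(b)-\theta(a).$$

Let $a\le b$. The mean of $(1-r/R)_+$ over $[a,b]$ is zero if $a>R$. It is always at most the mean over $[0,b]$, and hence at most $\min\{1,R/b\}$. With $\omega_k(y)=\min\{1,R_k/|y|\}$, this gives
$$\kappa(|x|,|y|)\le\sum_k2^{-k}\beta_k\,1_{B_{R_k}}(x)\,\omega_k(y)\qquad\text{for }|x|\le|y|.$$
Square this and use (2). For every Borel $W\ge0$ we get
$$\int_{\{|x|\le|y|\}}W\,\kappa(|x|,|y|)^2\,d\mu\le2\sum_{j\le k}2^{-j-k}\beta_j\beta_k\,E_{jk}, \tag{6}$$
where
$$E_{jk}=\int_{B_{R_j}\times B_{\sigma(R_j)}}W(x,y)\,\omega_j(y)\,\omega_k(y)\,d\mu .$$

*Proof of Theorem 1.* Apply this construction to $N=N_p$, and take the kernel
$$G((a,s),(b,t))=s^{p-1}\,t\,\kappa(a,b)^2 .$$

We first show that $U\equiv\infty$. Let $c_p=\min\{1,p-1\}$. Since $1-\xi^{p-1}\ge c_p(1-\xi)$ on $[0,1]$,
$$c_p\,\frac{t-s}{s^{p-1}t}\le s^{1-p}-t^{1-p}\qquad(0<s<t).$$
Let $(r_i,t_i)$ be a chain from $(a,s)$ reaching $R>a$. By Cauchy–Schwarz and telescoping, its cost satisfies
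$$\sum_i\big(\theta(r_{i+1})-\theta(r_i)\big)^2\frac{t_i^{p-1}t_{i+1}}{t_{i+1}-t_i}\ \ge\ c_p\,s^{p-1}\big(\theta(R)-\theta(a)\big)^2 .$$
Hence $U\equiv\infty$.

Next we show that $I_G(f)<\infty$. Take $W(x,y)=f_+(x)^{p-1}f_+(y)$ in (6). The integrand of $E_{jk}$ is the product of
$$f_+(x)^{p-1},\qquad f_+(y)^{1/2}\omega_j(y),\qquad f_+(y)^{1/2}\omega_k(y).$$
Apply Hölder's inequality with exponents $\frac p{p-1},\,2p,\,2p$. By (2) and $\sigma(R_j)\le\sigma(R_k)$,
$$E_{jk}\le N_p(R_j)^{1-\frac1p}\,N_p(R_j)^{\frac1{2p}}\,N_p(R_k)^{\frac1{2p}}\le A\,4^j\,2^{(k-j)/p}.$$
Therefore
$$I_G(f)\le2A\sum_{j\le k}\beta_j\beta_k\,2^{-(k-j)(1-1/p)}\le\frac{2A}{1-2^{-(1-1/p)}}\sum_k\beta_k^2<\infty .$$
Proposition 7 completes the proof. ∎

*Proof of Corollary 2.* In case 1, $N_p$ is bounded. In case 2, $N_p(r)\le v(Cr)$ for some $C$ and all large $r$. In case 3, Fubini's theorem gives, for large $r$,
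$$N_p(r)\le2p\int_1^\infty v(\lambda r)\,\lambda^{-2p-1}\,d\lambda\le\frac{2p}{2p-\alpha}\,V(r).$$
In each case $N_p$ satisfies (K). ∎

Inequality (6) has two further consequences.

**Remark 9.** *Let $\Psi$ be as in Corollary 5 with $\int_1^\infty dt/\Psi(t)<\infty$, and let $f$ be subharmonic. If $N(r)=\int_{B_{\sigma(r)}\cap\{f>0\}}\Psi(f)\,dm$ satisfies* (K), *then $f_+$ is constant.*

Indeed, take $G=\Psi(t)\kappa(a,b)^2$. For $R>a$, Cauchy–Schwarz gives
$$u_R(a,s)\ge(\theta(R)-\theta(a))^2\Big/\int_s^\infty \frac{dt}{\Psi(t)}.$$
With $W=1_{\{f(y)>0\}}\Psi(f(y))$ we have $E_{jk}\le A4^j$. So $I_G(f)<\infty$ by (6), and Proposition 7 applies.

**Remark 10.** *If $r\mapsto m(B_r)$ satisfies* (K), *then $\mathcal E$ is recurrent.* So finite jump size can simply be deleted from [HKLS, Theorem 1.4].

Indeed, take $N(r)=m(B_r)$ and $W=1$. Then $E_{jk}\le A4^j$ by (2). By (6) and symmetry, $\Gamma(\theta\circ\rho_o)(X)=\int\kappa^2d\mu<\infty$. The functions $\eta_n=(1-\theta\circ\rho_o/n)_+$ belong to $D(\mathcal E)$, tend to $1$ pointwise, and satisfy $\mathcal E(\eta_n)=O(n^{-2})$. This implies recurrence by [FOT, Theorem 1.6.3].

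## 5. Weighted paths and the proof of Theorem 3

All our examples come from one construction. Take sequences
$$0=r_0<r_1<\cdots\to\infty,\qquad0=t_0<t_1<\cdots,$$
and extend them to $\mathbb Z$ by $r_{-i}=-r_i$ and $t_{-i}=-t_i$. On $X=\mathbb Z$ with $o=0$, let $J$ give mass $1/(t_{i+1}-t_i)$ to each of $(i,i+1)$ and $(i+1,i)$. Put
$$\mu_i=\frac{(r_{i+1}-r_i)^2}{t_{i+1}-t_i},\qquad m(\{i\})=\mu_{i-1}+\mu_i,\qquad\rho(i,j)=|r_i-r_j| .$$

Let $\mathcal E$ be the closure in $\ell^2(m)$ of the form $\int(g(x)-g(y))^2dJ$ on finitely supported functions. It is regular and irreducible and has no killing, and every function belongs to $\mathcal D^*$. Balls are finite. Every function $g$ that is $1$-Lipschitz for $\rho$ satisfies $\Gamma(g)\le m$, so $\rho$ is intrinsic. Hence the space is admissible. Its reach is $\sigma(r)=r_{i+1}$ for $r_i\le r<r_{i+1}$.

The nonconstant function $f(i)=t_i$ is harmonic, because for finitely supported $\varphi$,
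$$\mathcal E(f,\varphi)=2\sum_i(\varphi(i+1)-\varphi(i))=0.$$
For any $F\ge0$ on $H$,
$$\int_{\{f\ne0\}}F(|x|,|f|)\,dm=2\mu_0F(r_1,t_1)+2\sum_{i\ge1}\mu_i\big(F(r_i,t_i)+F(r_{i+1},t_{i+1})\big). \tag{7}$$

*Proof of Theorem 3(1).* Take $t_i=r_i^2$ for $i\ge0$. Then $\mu_i\le1$, so $m(\{i\})\le2$. Start with $r_1=1$. Given $r_n$, put $R_n=nr_n^p$. By the hypothesis on $\psi$, we can choose $r_{n+1}\ge r_n+1$ with
$$r_{n+1}^{2p}\,\psi(r_{n+1}/R_n)\le2^{-n}.$$
For $i>n$ we have $R_n\le R_{i-1}$, and so $r_i^{2p}\psi(r_i/R_n)\le2^{1-i}$. Therefore
$$\int_X|f|^p\,\psi(|x|/R_n)\,dm\le4nr_n^{2p}+4=o(R_n^2).\qquad∎$$

*Proof of Theorem 3(2).* Start with $(r_1,t_1)=(1,1)$ and extend the sequence in stages $n=1,2,\dots$. At the start of stage $n$, let $(r,T)$ be the last point constructed, and let $M$ be the sum of the $\mu_i$, $i\ge0$, defined so far. Put $\Lambda=n(T+1)^{p/2}$. Choose an integer $L\ge1$ so large that $a=2^Lr$ satisfies
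$$a^2\ge M,\qquad\sigma_0(r')\ge2\Lambda r'\quad\text{for all }r'\ge a .$$

First append $L$ steps, of which the $j$-th doubles the radius and raises the height by $2^{j-L-1}$. They end at a point $(a,s)$ with $s<T+1$. Their weights $\mu_i$ add up to $\sum_{j=1}^Lr^22^{L+j-1}\le a^2$.

Then append the point $(2\Lambda a,\ s+\Lambda^2)$. This step has $\mu_i\le4a^2$, and it ends the stage.

For $r'\in[a,2\Lambda a)$ we have $\sigma(r')=2\Lambda a\le\sigma_0(r')$. On the doubling steps, $\sigma(r')\le2r'$. So $\sigma\le\sigma_0$ at all large radii.

Finally, put $R_n=\Lambda a$. On $B_{R_n}$ we have $|f|\le T+1$, and $m(B_{R_n})\le4(M+a^2+4a^2)\le24a^2$. Hence
$$\int_{B_{R_n}}|f|^p\,dm\le24a^2(T+1)^p=24R_n^2/n^2.\qquad∎$$

## 6. Proof of Theorem 4

**(a)⇒(b).** Apply (a) to $f$ and $-f$.

**(b)⇒(c).** If the series (1) converges for some pair of sequences, then the weighted path of Section 5 contradicts (b), by (7).

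**(c)⇒(a).** Let $f$ be as in (a). Let $c_0$ be the cost for the kernel $G_0(z,z')=F(z)+F(z')$. Condition (c) says that every infinite chain with unbounded radii has infinite $c_0$-cost. By (2),
$$I_{G_0}(f)\le2\int_{\{f>0\}}F(|x|,f)\,dm<\infty .$$

We enlarge the kernel at large heights. Choose $T_k\uparrow\infty$ so that the set $\{f(y)>T_k\}$ contributes at most $2^{-k}$ to $I_{G_0}(f)$. Put
$$\lambda(t)=1+\sum_k\min\{1,(t-T_k)_+\},\qquad G(z,(b,t))=\lambda(t)\,G_0(z,(b,t)).$$
Then $\lambda(t)\uparrow\infty$, $G$ is a kernel, and $I_G(f)<\infty$. From now on $c$, $u_R$ and $U$ refer to $G$. Note that $c\ge c_0$. By Proposition 7 it suffices to prove $U\equiv\infty$.

**Claim.** *Let $z=(a,s)$ satisfy $U(z)<\infty$, and let $\varepsilon>0$. There is a finite chain $\gamma$ from $z$ to a point $z^*$ of radius at least $a+1$ with*
$$c(\gamma)+U(z^*)\le U(z)+\varepsilon.$$

Suppose the Claim holds and $U(z)<\infty$ for some $z$. Iterating it with $\varepsilon=2^{-k}$, $k\geq1$, gives an infinite chain with unbounded radii and cost at most $U(z)+1$. This contradicts (c). So it remains to prove the Claim.

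For each integer $n>a+1$, choose a chain $\gamma_n$ from $z$ reaching $n$ with $c(\gamma_n)\le U(z)+1/n$. Let $z_n=(b_n,t_n)$ be its first point of radius at least $a+1$, and let $\gamma_n'$ be its part from $z$ to $z_n$. Every step of $\gamma_n'$ starts at a point where $F\ge F(a+1,s)$. By Cauchy–Schwarz,
$$F(a+1,s)\,\frac{(b_n-a)^2}{t_n-s}\le c(\gamma_n')\le U(z)+1. \tag{8}$$

**Step 1: $t_n$ does not tend to infinity.** Suppose it does. Fix any $z'=(a',s')\in H$ with $a'\ge a+1$. For $n>a'+1$, let $\xi_n\prec\zeta_n=(d_n,\tau_n)$ be the step of $\gamma_n$ at which the radius first exceeds $a'$. Then $\tau_n\ge t_n$. So the part of $\gamma_n$ from $\xi_n$ onwards has $c_0$-cost at most $(U(z)+1)/\lambda(t_n)$, which tends to $0$.

For large $n$ we have $\tau_n\ge2s'$, and so $z'\prec\zeta_n$. Since $F(\xi_n)\ge F(a',s)$,
$$c_0(z',\zeta_n)\le\frac{2(d_n-a')^2}{\tau_n}\big(F(z')+F(\zeta_n)\big)\le2\max\Big\{1,\frac{F(z')}{F(a',s)}\Big\}\,c_0(\xi_n,\zeta_n).$$
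Step from $z'$ to $\zeta_n$ and then follow $\gamma_n$. This gives chains from $z'$ that reach $a'+1$ and have arbitrarily small $c_0$-cost.

Since $z'$ was an arbitrary point of radius at least $a+1$, we can concatenate such chains with summable costs. The result contradicts (c).

**Step 2: passing to the limit.** By Step 1 and (8), along a subsequence we have
$$z_n\to(b,t),\qquad b\ge a+1,\qquad t>s,\qquad c(\gamma_n')\to\ell .$$
For $0<\delta<\min\{1,t-s\}$, put $z^*=(b+\delta,t-\delta)$. For large $n$ in the subsequence, Lemma 6(1) gives
$$u_n(z^*)\le u_n(z_n)\le c(\gamma_n)-c(\gamma_n').$$
Hence $U(z^*)\le U(z)-\ell$.

The affine map
$$(r,\tau)\mapsto\Big(a+\frac{b+\delta-a}{b_n-a}(r-a),\ \ s+\frac{t-\delta-s}{t_n-s}(\tau-s)\Big)$$
takes $\gamma_n'$ to a chain $\gamma$ from $z$ to $z^*$. It moves each point of $\gamma_n'$ by at most the Euclidean distance from $z_n$ to $z^*$. For large $n$, both chains lie in the compact rectangle $Q=[a,b+1]\times[s,t+1]$, and $\log G$ is uniformly continuous on $Q\times Q$.

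When $\delta$ is small and $n$ is large, both scaling factors are close to $1$ and all displacements are small. So the cost of every step changes by a factor that is uniformly close to $1$. We can therefore arrange $c(\gamma)\le\ell+\varepsilon$. This proves the Claim and the theorem. ∎

## 7. Proof of Corollary 5

**Part 1.** Suppose $\int_1^\infty dt/\Psi<\infty$, and take $F(r,t)=\Psi(t)/(1+r)^2$. For sequences as in (c),
$$\sum_i\frac{t_{i+1}-t_i}{\Psi(t_{i+1})}\le\int_{t_1}^\infty\frac{dt}{\Psi(t)}<\infty .$$
By Cauchy–Schwarz, the series (1) is at least a positive multiple of
$$\Big(\sum_i\frac{r_{i+1}-r_i}{1+r_{i+1}}\Big)^2 .$$
This sum diverges, because its tail from any index $k$ is at least $\lim_{n}(r_n-r_k)/(1+r_n)=1$. So Theorem 4 applies.

Suppose instead that $\int_1^\infty dt/\Psi=\infty$. Put $t_i=i$, $d_i=1/\Psi(i+1)$ and $D_i=d_1+\dots+d_i$, so that $D_i\to\infty$. Let $r_1=1$ and $r_{i+1}=r_i+d_i/D_i$. By Abel–Dini, $r_i\to\infty$, and the series (1) for $F(r,t)=\Psi(t)$ is at most $2\sum d_i/D_i^2<\infty$. By (7), the weighted path is the required example.

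**Part 2.** By monotonicity of $q$, the integral $\int_1^\infty r\,dr/q(r)$ diverges if and only if $\sum_k4^k/q(2^k)$ does.

Suppose they diverge, and take
$$F(r,t)=t+\big(t-e^{q(r)}\big)_+^2 .$$
For $f$ as in the statement, $\int_{\{f>0\}}F(|x|,f)\,dm=\|f_+\|_1$. So it suffices to verify (c).

Assume that (1) converges for some pair of sequences. Since $F(r_{i+1},t_{i+1})\ge t_{i+1}-t_i$, we get $r_{i+1}-r_i\to0$. So for large $k$, the increments $r_{i+1}-r_i$ with $r_{i+1}\in(2^{k-1},2^k]$ add up to at least $2^{k-2}$. Summing over the same indices,
$$\sum\frac{t_{i+1}-t_i}{F(r_{i+1},t_{i+1})}\le\int_{t_1}^\infty\frac{dt}{F(2^k,t)}\le\log_+\frac{e^{q(2^k)}+1}{t_1}+1\le Cq(2^k),$$
with $C$ independent of $k$. By Cauchy–Schwarz, these indices contribute at least $4^{k-2}/(Cq(2^k))$ to (1). Summing over $k$ gives a contradiction.

Suppose now that $\sum_k4^k/q(2^k)<\infty$. For $k\ge0$ define $\nu_k$ by
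$$\frac1{\nu_k}=\sum_{l\ge k}\frac{2^{l-k}}{q(2^l)} .$$
Then
$$\sum_k\frac{4^k}{\nu_k}\le2\sum_l\frac{4^l}{q(2^l)}<\infty,\qquad\nu_j\le2^{j-k}q(2^k)\quad(j\le k).$$
Choose $k_0$ with $\nu_k\ge2$ for $k\ge k_0$, and put $n_k=\lfloor\nu_k/2\rfloor\ge\nu_k/4$ for these $k$. Let $r_1<r_2<\cdots$ list the points $2^k(1+j/n_k)$ with $k\ge k_0$ and $0\le j<n_k$. Put $t_i=e^i$ for $i\ge1$.

If $r_i\in[2^k,2^{k+1})$, then $i\le n_{k_0}+\dots+n_k\le q(2^k)\le q(r_i)$. So the harmonic function on the corresponding weighted path satisfies $|f(x)|\le e^{q(|x|)}$. By (7),
$$\|f\|_1=2\mu_0t_1+2\,\frac{e+1}{e-1}\sum_{k\ge k_0}\frac{4^k}{n_k}<\infty .\qquad∎$$
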